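\documentclass[12pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Menger's theorem in normed spaces]{Generalised rigid body motions and Menger's theorem in analytic normed spaces and $\ell_p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A normed space $X$ has finite congruence order if there is a number $N$ such that a metric space embeds isometrically in $X$ whenever its subspaces with at most $N$ points do. Menger proved that Euclidean spaces have this property. Among the other $\ell_p$-norms, the question has been studied mainly for $p=1$ and $p=\infty$. We prove that every finite dimensional space with an analytic norm has finite congruence order. For $1<p<\infty$, we prove that $\ell_p^d$ has finite congruence order for every $d$ if and only if $p$ is not an odd integer. In each fixed dimension a single $N$ works for all but finitely many $p$, and in the plane a single $N$ works for all $p$. The positive results come from analytic continuation of generalised rigid body motions.
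\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To decide whether a table of distances comes from points in the Euclidean plane, it is enough to inspect five points at a time. This works because any two drawings of the same table differ by a rigid motion, so partial drawings can be moved until they fit together. Most norms have only finitely many linear isometries, and two congruent sets need not be related by any isometry of the space. In this article we determine, for a large class of norms, whether a test of bounded size nevertheless exists.

All embeddings will be isometric, and all normed spaces real and finite dimensional. The \emph{congruence order} $\con(X)$ of a normed space $X$ is the least $N$ such that a metric space embeds in $X$ whenever all of its subspaces with at most $N$ points do. If there is no such $N$ then $\con(X)=\infty$. Menger \cite{menger} proved that $\con(\ell_2^d)=d+3$, and deciding which other spaces have finite congruence order is a classical problem of distance geometry. See \cite{blumenthal} for the background and \cite[Chapter 11]{DL} for the problem in $\ell_p^d$.

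Previous progress concerns polyhedral norms. Malitz and Malitz \cite{MM} showed that the rectilinear plane has finite congruence order, and Bandelt and Chepoi \cite{BC} found the exact value $6$. Edmonds \cite{edmonds} showed that $\con(\ell_\infty^3)=\infty$, and that embeddability in $\ell_\infty^3$ is NP-complete. These arguments are combinatorial, and we do not pursue the polyhedral cases here. As far as we know, finiteness had not been decided for any $\ell_p^d$ with $d\geq 2$, $1<p<\infty$ and $p\neq 2$, or for any non-Euclidean analytic norm. (A norm is \emph{analytic} if it is a real analytic function away from the origin.)

We prove that every analytic normed space has finite congruence order (Theorem \ref{t:analytic}). For $1<p<\infty$ the answer depends on the arithmetic of $p$. If $p$ is not an odd integer then $\con(\ell_p^d)$ is finite for every $d$ (Theorem \ref{t:lp}), while if $p$ is an odd integer then it is infinite for every $d\geq p+1$ (Theorem \ref{t:odd}). Moreover, for fixed $d$ the congruence order is bounded independently of $p$ once finitely many odd exponents are discarded, and for $d=2$ none has to be discarded (Theorem \ref{t:uniform}).

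Our starting point is an idea of Dewar and Nixon \cite{DN}. To study global rigidity in analytic normed planes, they replaced the missing isometries by \emph{generalised rigid body motions}, which are maps defined by preserving the distances to two anchor points. They then used analyticity to propagate distance identities. In particular, a generalised rotation which preserves the distances to the points of a curve is an isometry \cite[Section 6]{DN}. That work and its sequel \cite{DHN} treat generic placements, and a metric space that fails to embed cannot be assumed to be generic in any sense. We show that a sufficiently large minimal example supplies its own anchors. Two of its partial embeddings determine a motion of a piece of an analytic manifold, which we continue until it reaches the missing point. To extract the manifold we use indiscernible sequences in an o-minimal structure. For this reason our bounds are not explicit.

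The article is organised as follows. Section \ref{sec:back} collects the facts about o-minimal structures that we need. In Section \ref{sec:motions} we define the motions and state our continuation theorems, and in Section \ref{sec:order} we obtain the results on congruence orders. The two longer continuation proofs are postponed to Section \ref{sec:tech}. Section \ref{sec:conc} lists what remains open.

\section{Background}\label{sec:back}

\subsection{Minimal obstructions}

An \emph{obstruction} for $X$ is a finite metric space which does not embed in $X$, although all of its proper subspaces do.

\begin{lem}\label{l:obs}
If $\con(X)>n$ then $X$ has an obstruction with more than $n$ points.
\end{lem}

\begin{proof}
Take a metric space which does not embed in $X$ but whose subspaces with at most $n$ points do. If we send a base point to $0$ then every other point is confined to a compact sphere. By Tychonoff's theorem some finite subspace does not embed. A minimal such subspace is the required obstruction.
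\end{proof}

\subsection{Analytic cells}

Throughout, $\cR$ is either $\R_{\rm an}$, the real field with restricted analytic functions, or its expansion $\R_{\rm an,exp}$ by the exponential function. Every real number is named by a constant. An analytic norm is definable in $\R_{\rm an}$, since it is determined by its restriction to the Euclidean unit sphere. The function $(p,x)\mapsto\|x\|_p$ is definable in $\R_{\rm an,exp}$. We use the following standard facts; see \cite{vdD,vdDM94,vdDM96}.

\begin{enumerate}[(i)]
\item Both structures are o-minimal, so a definable subset of $\R$ is a finite union of points and intervals.
\item Given finitely many definable subsets of $\R^m$, there is a finite partition of $\R^m$ into \emph{analytic cells} such that each given set is a union of cells. An analytic cell is a definable analytic submanifold, and is analytically diffeomorphic to some $\R^e$. The non-empty fibres $C_b$ of an analytic cell $C\subset\R^k\times\R^m$ are analytic cells. We call them a \emph{family of cells}.
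\item Dimension is definable in families. A definable subset of a cell $Z$ has dimension $\dim Z$ if and only if it has non-empty interior in $Z$.
\item (Puiseux expansion.) If $u:[0,\varepsilon)\to\R^m$ is continuous and definable in $\R_{\rm an}$, then there are an integer $q\geq1$ and a map $w$, analytic near $0$, with $u(r^q)=w(r)$ for all small $r\geq0$.
\end{enumerate}

From now on \emph{cell} means analytic cell. By polynomial interpolation in $\R^e$, any finitely many points of a cell $Z$ lie on an analytic arc $\R\to Z$. In particular, finitely many linearly independent functions on $Z$ remain independent on a suitable arc. We also note that the complex Zariski closure of an analytic arc is irreducible, and that every subarc is Zariski dense in it.

\subsection{Generic points}

Let $\widetilde\cR$ be an elementary extension of $\cR$ and let $B$ be a set of its elements. A \emph{cell over $B$} is a member, with parameter $b$ taken from $B$, of a family of cells defined in $\cR$. By (ii), every $B$-definable set is a finite union of cells over $B$.

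For a tuple $c$, let $\dim(c/B)$ be the least dimension of a $B$-definable set containing $c$. This is the rank function of the definable closure pregeometry \cite{pillay}, so $\dim(cc'/B)=\dim(c/Bc')+\dim(c'/B)$. A point $c$ of a cell $Z$ over $B$ is \emph{generic} over $B$ if $\dim(c/B)=\dim Z$. In that case every $B$-definable set containing $c$ contains a neighbourhood of $c$ in $Z$. Tuples $c_j$ are \emph{independent} over $B$ if $\dim(c_{j_1}\dots c_{j_n}/B)=\sum_i\dim(c_{j_i}/B)$ for all distinct $j_1,\dots,j_n$.

A sequence with ordered index set is \emph{indiscernible} over $A$ if any two increasing subsequences of the same finite length satisfy the same formulas over $A$. By Ramsey's theorem and compactness, any infinite sort of a structure contains, in some elementary extension, an indiscernible sequence of distinct elements indexed by $\Q$; see \cite[Section 5.2]{marker}. The next lemma is standard.

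\begin{lem}\label{l:indep}
Let $(c_j)_{j\in\Q,\,j>s}$ be a sequence of tuples in $\widetilde\cR$ that is indiscernible over $A$, and let $B=A\cup\{c_j:s<j<s+1\}$.
\begin{enumerate}[(i)]
\item The tuples $c_j$ with $j\geq s+1$ have the same type over $B$ and are independent over $B$.
\item For each finite tuple $b$, we have $\dim(c_j/Bb)=\dim(c_j/B)$ for all but finitely many $j\geq s+1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i): Equality of types is immediate. Let $s+1\leq j_1<\dots<j_n<j$. A definable set witnessing the value of $\dim(c_j/Bc_{j_1}\dots c_{j_n})$ involves only finitely many indices from $(s,s+1)$. Move $j_1,\dots,j_n$ into $(s,s+1)$, above those indices. By indiscernibility we obtain a $B$-definable set of the same dimension containing $c_j$. So $\dim(c_j/Bc_{j_1}\dots c_{j_n})=\dim(c_j/B)$, and independence follows by additivity.

(ii): If $b$ has length $m$ then, for distinct $j_1,\dots,j_n\geq s+1$,
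\[
\sum_i\dim(c_{j_i}/Bb)\geq\dim(c_{j_1}\dots c_{j_n}/Bb)\geq\sum_i\dim(c_{j_i}/B)-m.
\]
Hence the dimension drops for at most $m$ indices.
\end{proof}

\section{Generalised rigid body motions}\label{sec:motions}

\subsection{Motions of cells}

Let $X$ be $\R^d$ with a definable norm, and let $\pi:X\times X\to X$ be the first projection. We think of $(z,w)\in X\times X$ as the instruction to move $z$ to $w$. Two points $(z,w)$ and $(u,v)$ are \emph{compatible} if $\|z-u\|=\|w-v\|$.

\begin{defn}
Let $Z\subset X$ be a cell of positive dimension. A \emph{motion} of $Z$ is a cell $\Gamma\subset Z\times X$ such that $\dim\pi(\Gamma)=\dim Z$ and the compatible pairs contain a non-empty open subset of $\Gamma\times\Gamma$. We write $\Gamma'$ for the set of points of $X\times X$ that are compatible with every point of some non-empty open subset of $\Gamma$.
\end{defn}

Thus $\Gamma$ moves a piece of $Z$, and $\Gamma'$ records the points that can be carried along with this piece as their anchor. We wish to continue $\Gamma$ over all of $Z$ without losing any of these points. This requires a mild restriction on $Z$. The \emph{bisector} of distinct points $u,v\in X$ is the set $\{z:\|z-u\|=\|z-v\|\}$. We say that $(u,v)$ \emph{bisects} $Z$ if this set contains a non-empty open subset of $Z$.

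\begin{defn}
A cell $Z\subset X$ is \emph{regular} if the following hold.
\begin{enumerate}[(i)]
\item Each coordinate function on $Z$ is either constant or has no critical point.
\item If only finitely many pairs bisect $Z$, then the bisector of each of these pairs contains $Z$.
\end{enumerate}
\end{defn}

\begin{defn}
The space $X$ has the \emph{continuation property} if for every regular cell $Z$, every motion $\Gamma$ of $Z$ and every $a\in Z$, there exists $b\in X$ such that $(a,b)$ is compatible with every point of $\Gamma'$.
\end{defn}

By an \emph{instance} of the continuation property we mean the same statement with $Z$ restricted to one family of cells and $\Gamma$ to another. Dimensions, tangent spaces, interiors and finiteness are all definable in families. Hence each instance is a single first-order sentence. If the norm varies in a definable family, it is a first-order condition on the parameter of the norm.

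\subsection{Continuation in analytic normed spaces}

The singularity of the norm at the origin is harmless, for the following reason.

\begin{lem}\label{l:identity}
Let $X$ be an analytic normed space, let $U$ be an open interval or $\R^e$, and let $\alpha,\beta:U\to X$ be analytic. If $\|\alpha\|=\|\beta\|$ on a non-empty open set, then $\|\alpha\|=\|\beta\|$ on $U$.
\end{lem}

\begin{proof}
By restricting to lines we may assume that $U$ is an interval. If $\alpha\not\equiv0$ then near any $s_0$ we have $\alpha(s)=(s-s_0)^m\alpha_0(s)$, with $\alpha_0$ analytic and $\alpha_0(s_0)\neq0$. So $\|\alpha(s)\|^2=(s-s_0)^{2m}\|\alpha_0(s)\|^2$ is analytic. The same holds for $\beta$, and the identity theorem applies.
\end{proof}

The parity argument in the next proof is borrowed from the theory of arc-symmetric sets \cite{kurdyka}. Geometrically, a motion could only stop by folding back, and the two sheets of a fold would be incompatible.

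\begin{thm}\label{t:contan}
Every analytic normed space has the continuation property with respect to $\R_{\rm an}$.
\end{thm}

\begin{proof}
Let $\Gamma$ be a motion of $Z$. By Lemma \ref{l:identity}, any two points of $\Gamma$ are compatible, and every point of $\Gamma'$ is compatible with all of $\Gamma$. Let $\Gamma''$ be the closed definable set of points compatible with every point of $\Gamma'$. Then $\Gamma\subset\Gamma''\subset\Gamma'$, so any two points of $\Gamma''$ are compatible. Thus $\Gamma''$ is the graph of a distance-preserving map $g:D\to X$, and $D$ is closed. By Lemma \ref{l:identity} again, an analytic arc with a subarc in $\Gamma''$ lies entirely in $\Gamma''$.

We must show that each $a\in Z$ lies in $D$. Choose an analytic arc $\gamma:\R\to Z$ with $\gamma(1)=a$ and with $\gamma(0)$ in the interior of $\pi(\Gamma)$ in $Z$. Let $s_0\in(0,1]$ be maximal such that $\gamma([0,s_0])\subset D$, and suppose that $s_0<1$. The map $g\circ\gamma$ is continuous and definable on $[0,s_0]$. Hence
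\[
g(\gamma(s_0-r^q))=w(r)\qquad\text{for small } r\geq0,
\]
where $w$ is analytic near $0$. Choose $q$ as small as possible. The arc $r\mapsto(\gamma(s_0-r^q),w(r))$ lies in $\Gamma''$ for small $r$ of both signs. If $q$ were even then $w(-r)=w(r)$, because $\Gamma''$ is a graph. Then $w$ would be an analytic function of $r^2$, and we could halve $q$. So $q$ is odd. Negative values of $r$ now give $\gamma(s)\in D$ for all $s$ slightly larger than $s_0$, a contradiction.
\end{proof}

\subsection{Continuation in \texorpdfstring{$\ell_p$}{lp}-spaces}

If $p$ is not an even integer then the $\ell_p$-norm is singular along the coordinate hyperplanes, and Lemma \ref{l:identity} is not available. In two cases we can instead classify the motions.

\begin{thm}\label{t:contlp}
If $p>1$ is not an integer, then $\ell_p^d$ has the continuation property with respect to $\R_{\rm an,exp}$ for every $d$.
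\end{thm}

\begin{thm}\label{t:contplane}
If $p\geq3$ is an odd integer, then $\ell_p^2$ has the continuation property with respect to $\R_{\rm an,exp}$.
\end{thm}

Both theorems are proved in Section \ref{sec:tech}.

\section{Congruence orders of normed spaces}\label{sec:order}

\subsection{Continuation bounds the size of obstructions}

In an elementary extension $\widetilde\cR$ we interpret the notions of Section \ref{sec:motions} by their defining formulas. The parameter of the norm is always understood to belong to the base set.

\begin{lem}\label{l:regular}
For every point $a\in\widetilde\cR^d$ and every set $B$, there is a regular cell over $B$ in which $a$ is generic.
\end{lem}

\begin{proof}
Start with any cell over $B$ in which $a$ is generic. Decompose it into cells over $B$, compatibly with the critical sets of the coordinate functions. The cell containing $a$ has full dimension, so it is relatively open and satisfies condition (i). If infinitely many pairs bisect this cell, we are done. Otherwise each bisecting pair is $B$-definable. We then decompose once more, compatibly with these finitely many bisectors, and take the cell containing $a$.
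\end{proof}

The next theorem is the link between motions and Menger's problem. We allow the norm to vary so as to obtain uniform bounds later.

\begin{thm}\label{t:criterion}
Let $X_1,X_2,\dots$ be normed spaces whose norms belong to one definable family of norms on $\R^d$. Suppose that each instance of the continuation property holds in $X_n$ for all sufficiently large $n$. Then $\con(X_n)\leq n$ for some $n$. In particular, a space with the continuation property has finite congruence order.
\end{thm}

\begin{proof}
Suppose not. By Lemma \ref{l:obs}, $X_n$ has an obstruction $(M_n,\rho)$ with more than $n$ points. For each $x\in M_n$ choose an embedding $f_x$ of $M_n\setminus\{x\}$ in $X_n$. Then:
\begin{enumerate}[(a)]
\item $\|f_x(y)-f_x(y')\|=\rho(y,y')$ whenever $y,y'\neq x$;
\item for every $x$ and every vector $b$, there exists $y\neq x$ such that $\|b-f_x(y)\|\neq\rho(x,y)$.
\end{enumerate}
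Form a two-sorted structure from $\cR$, the set $M_n$, the functions $\rho$ and $(x,y)\mapsto f_x(y)$, and a constant for the parameter of the norm. (Put $f_x(x)=0$.) Take a non-principal ultraproduct of these structures. Its second sort is infinite, so in an elementary extension it contains an indiscernible sequence $(x_i)_{i\in\Q}$ of distinct points. The first sort is now an elementary extension $\widetilde\cR$ of $\cR$, with a definable norm on $X=\widetilde\cR^d$. By \L o\'s's theorem, (a), (b) and every instance of the continuation property hold. Dimensions below are computed in $\widetilde\cR$.

Write $f_i$ for $f_{x_i}$. We shall find a position for $x_1$ in the embedding $f_1$, contrary to (b).

\smallskip
\noindent\emph{Claim.} For each $k\in\{-1,-2\}$ there exists $b_k\in X$ with the following property. If $u,v\in X$ satisfy $\|f_k(x_j)-u\|=\|f_1(x_j)-v\|$ for all $j\geq2$, then $\|f_k(x_1)-u\|=\|b_k-v\|$.

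\smallskip
Fix $k$ and put $a_j=f_k(x_j)$ for $j>0$. These points are distinct and form an indiscernible sequence. Let $B=\{a_j:0<j<1\}$. By Lemmas \ref{l:indep} and \ref{l:regular}, there is a regular cell $Z$ over $B$ in which every $a_j$ with $j\geq1$ is generic. In particular $a_1\in Z$ and $\dim Z>0$.

Next put $c_j=(a_j,f_1(x_j))$ for $j>1$. This sequence is indiscernible over $B$. Let $B_1=B\cup\{c_j:1<j<2\}$. By Lemma \ref{l:indep}, the points $c_j$ with $j\geq2$ are independent over $B_1$, and they are all generic in one cell $\Gamma\subset Z\times X$ over $B_1$.

We check that $\Gamma$ is a motion of $Z$. The pair $(c_2,c_3)$ is generic in $\Gamma\times\Gamma$ and is compatible by (a). So compatibility holds on an open subset of $\Gamma\times\Gamma$. The cell $\Gamma$ is defined using a finite tuple $t$ of parameters. By Lemma \ref{l:indep}(ii), some $a_j$ with $j\geq2$ is generic in $Z$ over $Bt$. Since $a_j\in\pi(\Gamma)$, we have $\dim\pi(\Gamma)=\dim Z$.

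The continuation property gives $b_k$ such that $(a_1,b_k)$ is compatible with every point of $\Gamma'$. Suppose that $(u,v)$ is compatible with $c_j$ for all $j\geq2$. By Lemma \ref{l:indep}(ii), one of these $c_j$ is generic in $\Gamma$ over $B_1uv$. Hence $(u,v)$ is compatible with a neighbourhood of $c_j$ in $\Gamma$, and so $(u,v)\in\Gamma'$. This proves the claim.

\smallskip
For $y\notin\{x_k,x_1\}$, (a) allows us to apply the claim to $(u,v)=(f_k(y),f_1(y))$. We obtain
\begin{equation}\label{e:placed}
\|b_k-f_1(y)\|=\rho(x_1,y)\qquad\text{for all } y\notin\{x_k,x_1\}.
\end{equation}
In particular, for all $j\geq2$,
\[
\|f_{-1}(x_j)-f_{-1}(x_1)\|=\rho(x_j,x_1)=\|f_1(x_j)-b_{-2}\|.
\]
So we may also apply the claim with $k=-1$ and $(u,v)=(f_{-1}(x_1),b_{-2})$. This gives $b_{-1}=b_{-2}$. By \eqref{e:placed}, this common point is at distance $\rho(x_1,y)$ from $f_1(y)$ for every $y\neq x_1$, which contradicts (b).

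The last assertion follows by taking a constant sequence of spaces.
\end{proof}

\subsection{Spaces of finite congruence order}

Our first main result follows at once from Theorems \ref{t:contan} and \ref{t:criterion}.

\begin{thm}\label{t:analytic}
Every analytic normed space has finite congruence order.
\end{thm}

\begin{thm}\label{t:lp}
Let $1<p<\infty$. If $p$ is not an odd integer, or if $d=2$, then $\con(\ell_p^d)$ is finite.
\end{thm}

\begin{proof}
If $p$ is an even integer then the norm is analytic. In the other cases combine Theorem \ref{t:criterion} with Theorem \ref{t:contlp} or Theorem \ref{t:contplane}.
\end{proof}

Because the exponent is a definable parameter, the result for non-integer $p$ also controls large odd $p$.

\begin{thm}\label{t:uniform}
For every $d$ there exist an integer $N_d$ and a finite set $E_d$ of odd integers such that, for $1<p<\infty$,
\[
\con(\ell_p^d)\leq N_d\ \text{ if } p\notin E_d,\qquad \con(\ell_p^d)=\infty\ \text{ if } p\in E_d.
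\]
The set $E_2$ is empty.
\end{thm}

\begin{proof}
The set of $p>1$ for which a given instance of the continuation property fails in $\ell_p^d$ is definable in $\R_{\rm an,exp}$. By Theorem \ref{t:contlp} it contains only integers, so by o-minimality it is finite. By Theorem \ref{t:criterion}, there is therefore no sequence of distinct exponents $p_n$ with $\con(\ell_{p_n}^d)>n$ for all $n$. Hence, for some $N$, only finitely many $p$ have $\con(\ell_p^d)>N$. Increase $N$ to cover those for which the congruence order is finite. Theorem \ref{t:lp} gives the remaining assertions.
\end{proof}

\begin{cor}
Fix $d$ and a rational number $p>1$ with $p\notin E_d$. Then it can be decided in polynomial time whether a finite metric space with rational distances embeds in $\ell_p^d$.
\end{cor}

\begin{proof}
There are polynomially many subspaces with at most $N_d$ points. By the Tarski--Seidenberg theorem, the embeddability of each is expressed by a fixed Boolean combination of polynomial inequalities in its distances, with integer coefficients.
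\end{proof}

\subsection{Odd exponents}

We now show that the exceptions really occur. For odd $p$, the function $\|x\|_p^p$ is a polynomial on the positive orthant. This allows thin sets to rotate, but only until one of their chords leaves the orthant. The rotation comes from the quadrature formula that embeds $\ell_2^2$ in $\ell_p^d$ for even $p$; see \cite{LV}. Blocking a rotating polygon by many weak constraints is an idea that also appears in Moitra's examples for nonnegative rank \cite{moitra}.

\begin{thm}\label{t:odd}
Let $p\geq3$ be an odd integer and let $d\geq p+1$. For every $N$ there is a metric space which does not embed in $\ell_p^n$ for any $n$, but whose subspaces with at most $N$ points embed in $\ell_p^d$. Hence $\con(\ell_p^d)=\infty$.
\end{thm}

\begin{proof}
We may assume that $N\geq3$. Write $e_\theta=(\cos\theta,\sin\theta)$, and let $|\cdot|$ be the Euclidean norm of $\R^2$. For $a=(t,x)\in\R\times\R^2$ define
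\[
\lambda_\theta(a)=t+\langle x,e_\theta\rangle,\qquad
Q(a)=\frac1{2\pi}\int_0^{2\pi}\lambda_\theta(a)^p\,d\theta,
\]
and for each angle $\phi$ define the injective linear map
\[
T_\phi:\R^3\to\R^d,\qquad T_\phi a=d^{-1/p}\big(\lambda_{\phi+2\pi k/d}(a)\big)_{k=1}^d.
\]
Since $\lambda_\theta(a)^p$ is a trigonometric polynomial in $\theta$ of degree less than $d$, we have $\sum_k(T_\phi a)_k^p=Q(a)$ for every $\phi$.

Choose $\delta>0$ with $\binom N2d\delta<\pi$, and let $K$ be the convex cone $\{(t,x):|x|\cos\delta\leq t\}$. For $a\in K$, the angles $\theta$ with $\lambda_\theta(a)<0$ lie in an arc of length $2\delta$. So $\|T_\phi a\|_p^p=Q(a)$ for all $\phi$ outside a set of measure at most $2d\delta$.

Choose $m\geq3$ with $\pi/m<\delta$, and define vectors of $K$ by
\[
a_0=(1,0),\qquad a_j=(1,e_{2\pi j/m}/\cos\delta)\quad(1\leq j\leq m).
\]
Let $M\subset\R^3$ be a polygonal path whose list of edge vectors is the concatenation of the triples $a_i,a_0,a_j$ for $1\leq i,j\leq m$. Put $\rho(y,y')=|Q(y-y')|^{1/p}$. The difference of two points of $M$ lies in $K\cup-K$. By the choice of $\delta$, for any $N$ points of $M$ there is a $\phi$ with $\|T_\phi y-T_\phi y'\|_p=\rho(y,y')$ for all pairs of them. Thus $\rho$ is a metric, and its subspaces with at most $N$ points embed in $\ell_p^d$.

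Suppose that $f:M\to\ell_p^n$ is an embedding. On each edge $\rho$ is proportional to Euclidean length, so by strict convexity $f$ is affine on each edge. Consider two edges with the same vector, and let $F,F'$ be the vectors of their images. Sliding two points along these edges at the same speed does not change their distance. So $\|G+\alpha F+(1-\alpha)F'\|_p$ is constant for $\alpha\in[0,1]$, for some vector $G$. Strict convexity gives $F=F'$. We may therefore write $F_j=(F_{jk})_{k=1}^n$ for the image vector of every edge with vector $a_j$. Then
\begin{equation}\label{e:triple}
\|\alpha F_i+F_0+\beta F_j\|_p^p=Q(\alpha a_i+a_0+\beta a_j)\qquad(\alpha,\beta\in[0,1]).
\end{equation}

Similarly $\|\alpha F_j+\beta F_0\|_p^p=Q(\alpha a_j+\beta a_0)$ for $\alpha,\beta\in[0,1]$, and by homogeneity for all $\alpha,\beta\geq0$. Hence $\|\alpha F_j+F_0\|_p^p$ agrees with a polynomial for $\alpha>0$. As $p$ is odd, its $p$-th derivative is, apart from at finitely many points,
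\[
p!\sum_{k:\,F_{jk}\neq0}|F_{jk}|^p\,\sgn(\alpha+F_{0k}/F_{jk}).
\]
All jumps of this function are upwards, so none can occur at a positive $\alpha$. Therefore $F_{jk}F_{0k}\geq0$ for all $j$ and $k$.

Since $Q(a_0)=1$, the weights $|F_{0k}|^p$ define a probability measure $\mu$ on the support of $F_0$. On this support put $Y_j(k)=F_{jk}/F_{0k}\geq0$. Comparing the coefficients of $\alpha$ and of $\alpha\beta$ in the Taylor expansions of \eqref{e:triple} at the origin gives
\[
\E Y_i=1,\qquad \E Y_iY_j=\frac1{2\pi}\int_0^{2\pi}\lambda_\theta(a_i)\lambda_\theta(a_j)\,d\theta.
\]
So $1,Y_1,\dots,Y_m$ have the same Gram matrix as $1,\lambda_\theta(a_1),\dots,\lambda_\theta(a_m)$. Hence there is a linear isometry from the span of $1,\cos\theta,\sin\theta$ into $L^2(\mu)$ which fixes $1$ and takes $\lambda_\theta(a_j)$ to $Y_j$. Let $\xi=(\xi_1,\xi_2)$ consist of the images of $\cos\theta$ and $\sin\theta$. Then
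\[
\E|\xi|^2=1,\qquad 1+\langle\xi,e_{2\pi j/m}\rangle/\cos\delta=Y_j\geq0\quad(1\leq j\leq m).
\]
At each point, choose $j$ so that $e_{2\pi j/m}$ is within angle $\pi/m$ of $-\xi$. This shows that $|\xi|\leq\cos\delta/\cos(\pi/m)<1$ everywhere, a contradiction.
\end{proof}

Theorems \ref{t:lp} and \ref{t:odd} together give the classification.

\begin{cor}
Let $1<p<\infty$. The space $\ell_p^d$ has finite congruence order for every $d$ if and only if $p$ is not an odd integer.
\end{cor}

\section{Proof of Theorems \ref{t:contlp} and \ref{t:contplane}}\label{sec:tech}

\subsection{Non-integer exponents}

In this subsection $p>1$ is not an integer. We shall use the following observation twice. If $A_1$ and $A_2$ are analytic near $s_0$, and $A_1(s)+|s-s_0|^pA_2(s)$ vanishes on one side of $s_0$, then $A_1\equiv A_2\equiv0$. Indeed, the two terms cannot have the same finite order of vanishing.

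\begin{lem}\label{l:walls}
Let $h_1,\dots,h_r$ be analytic functions on a cell $Z$, each of which is constant or has no critical point, and let $m_1,\dots,m_r\in\R$. If $\Phi=\sum_jm_j|h_j|^p$ vanishes on a non-empty open set, then $\Phi\equiv0$.
\end{lem}

\begin{proof}
First consider an interval in place of $Z$. The non-constant $h_j$ have only simple zeros. So near any $s_0$ we can write $\Phi=A_1+|s-s_0|^pA_2$, with $A_1,A_2$ analytic. By the observation, if $\Phi$ vanishes on one side of $s_0$ then it vanishes near $s_0$. The result follows in this case.

In general, let $\Omega$ be the interior of the zero set of $\Phi$, and let $z_0\in Z$ lie in its closure. Choose a chart $U\times I$ around $z_0$, with $U$ a ball and $I$ an interval, in which each non-constant $h_j$ has non-vanishing derivative along $I$. By shrinking $U$ we can arrange that these $h_j$ have no zeros on $U\times I_0$, for some open interval $I_0\subset I$. The chart meets $\Omega$, so the interval case shows that $\Phi$ vanishes on $U_0\times I$ for some non-empty open $U_0\subset U$. On $U\times I_0$ the function $\Phi$ is analytic, and so it vanishes there. By the interval case again, it vanishes on $U\times I$. Thus $\Omega$ is closed, and $\Omega=Z$.
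\end{proof}

Call two non-constant functions \emph{affinely related} if one is obtained from the other by multiplying by a constant and adding a constant.

\begin{lem}\label{l:wronski}
Let $h_1,\dots,h_r:\R\to\R$ be non-constant analytic functions, no two of which are affinely related. If
\[
\sum_{k=1}^rm_k|h_k(s)-h_k(t)|^p=0
\]
on a non-empty open subset of $\R^2$, then $m_1=\dots=m_r=0$.
\end{lem}

\begin{proof}
Write $h=(h_1,\dots,h_r)$. For $c\in\C^r$ put $\varphi_k(s)=(h_k(s)-c_k)^p$, using any branches on an interval where no $h_k-c_k$ vanishes. For non-empty $J\subset\{1,\dots,r\}$ define
\[
\Delta_J(s,c)=\det\Big((h_k(s)-c_k)^{|J|-1-p}\,\varphi_k^{(i)}(s)\Big)_{0\leq i<|J|,\ k\in J}.
\]
This is a polynomial in $c$ whose coefficients are analytic on $\R$, and it does not depend on the branches. By the Wronskian criterion, $\Delta_J(\cdot,c)\equiv0$ if and only if the functions $\varphi_k$, $k\in J$, are linearly dependent.

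Suppose that some $m_k\neq0$. Then $\Delta_{\{1,\dots,r\}}(s,h(t))$ vanishes on an open set, and hence identically. After passing to a minimal subfamily with this property, we may assume that $\Delta_J(s,h(t))\not\equiv0$ for every proper $J$. Let $W\subset\C^r$ be the Zariski closure of $h(\R)$. For every $c\in W$ the functions $\varphi_1,\dots,\varphi_r$ are dependent. Since $W$ is irreducible, there is a dense Zariski open set $W^\circ\subset W$ on which every proper subfamily is independent.

Let $s_0$ be a point at which no $h_k'$ vanishes, and let $c\in W^\circ$. Suppose that the set $J=\{k:c_k=h_k(s_0)\}$ is non-empty. Consider a non-trivial linear relation among the $\varphi_k$ just to the right of $s_0$. For $k\notin J$ the function $\varphi_k$ extends analytically across $s_0$. For $k\in J$ it is $(s-s_0)^p$ times such a function. By the observation, the terms in $J$ and the terms outside $J$ sum to zero separately. Hence $J=\{1,\dots,r\}$; that is, $c=h(s_0)$.

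It follows that each coordinate $c_k:W^\circ\to\C$ is a dominant map with infinitely many fibres of size at most one. So $W$ is a curve and each $c_k$ generates its function field. Therefore $h_k=(\alpha_kh_1+\beta_k)/(\gamma_kh_1+\delta_k)$ is a M\"obius function of $h_1$, and
\[
h_k(s)-h_k(t)=\frac{(\alpha_k\delta_k-\beta_k\gamma_k)(h_1(s)-h_1(t))}{(\gamma_kh_1(s)+\delta_k)(\gamma_kh_1(t)+\delta_k)}.
\]
Fixing $t$, we deduce that the functions $\tau\mapsto(\gamma_k\tau+\delta_k)^{-p}$ are linearly dependent on an interval. The ratios $(\gamma_k:\delta_k)$ are distinct, because no two $h_k$ are affinely related. So at most one of these functions is constant. Under analytic continuation, each of the others blows up at a point where the rest stay bounded. They are therefore independent, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:contlp}]
Let $\Gamma$ be a motion of a regular cell $Z$. Sort the non-constant functions among the coordinates $z_1,\dots,z_d,w_1,\dots,w_d$ on $\Gamma$ into classes of affinely related functions, with representatives $H_1,\dots,H_r$. The compatibility of $c,c'\in\Gamma$ reads
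\[
\sum_km_k|H_k(c)-H_k(c')|^p=0.
\]
Here $m_k$ receives a positive contribution from each $z$-coordinate in the class of $H_k$, and a negative contribution from each $w$-coordinate.

Choose an analytic arc in $\Gamma$ on which the $H_k$ remain non-constant and pairwise affinely unrelated, and which passes through both points of a pair in the open set of compatible pairs. Lemma \ref{l:wronski} gives $m_k=0$ for all $k$. So every class contains a $z$-coordinate. Hence $\Gamma$ lies in the graph of an affine map $g:X\to X$, each coordinate of which depends on at most one variable. In particular $\dim\Gamma=\dim Z$, and non-empty open subsets of $\Gamma$ project to sets with non-empty interior in $Z$.

Let $(u,v)\in\Gamma'$. The function $\|z-u\|_p^p-\|g(z)-v\|_p^p$ vanishes on a non-empty open subset of $Z$. As $Z$ is regular, Lemma \ref{l:walls} shows that it vanishes on $Z$. So for any $a\in Z$ we may take $b=g(a)$.
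\end{proof}

\subsection{Odd exponents in the plane}

In this subsection $p\geq3$ is an odd integer and $X=\ell_p^2$. By the Vandermonde determinant, the $p$-th powers of up to four pairwise non-proportional binary linear forms are linearly independent.

\begin{lem}\label{l:fermat}
Let $F=\pm x_1^p\pm x_2^p\pm x_3^p\pm x_4^p$, and let $h:\R\to\R^4$ be a non-constant analytic arc with $F(h(s)-h(t))\equiv0$. Let $L$ be the span of the vectors $h(s)-h(t)$. Then $F$ vanishes on $L$ and $\dim L\leq2$.
\end{lem}

\begin{proof}
Let $W\subset\C^4$ be the Zariski closure of the arc, so that $F(h(s)-c)=0$ for all $c\in W$. Choose $c_n\in W$ with $|c_n|\to\infty$ and $-c_n/|c_n|\to e$. Then
\[
0=\frac{F(h(s)-c_n)-F(h(t)-c_n)}{|c_n|^{p-1}}\longrightarrow dF(e)\big(h(s)-h(t)\big).
\]
Since $dF(e)\neq0$, we have $\dim L\leq3$.

The vectors $\lambda(h(s)-h(t))$ with $\lambda\in\R$ fill a set with non-empty interior in $L$. This is clear if $\dim L\leq2$. If $\dim L=3$, it holds because the Jacobian is $\pm\lambda^2$ times
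\[
\det\big(h(s)-h(t),h'(s),h'(t)\big)=\tfrac1{12}(s-t)^4\det(h',h'',h''')(t)+O((s-t)^5),
\]
and the Wronskian on the right is not identically zero. Hence $F$ vanishes on $L$. If $\dim L=3$, this would make $\pm x^p\pm y^p\pm z^p$ the $p$-th power of a linear form in three independent variables, which it is not.
\end{proof}

Intersections of bisectors have also been studied in connection with distinct distances \cite{garibaldi}. We give a direct proof of the statement that we need.

\begin{lem}\label{l:bisect}
If $Z\subset X$ is a $1$-dimensional cell which is not contained in a line, then only finitely many pairs bisect $Z$.
\end{lem}

\begin{proof}
Write a bisecting pair as $m\pm(\alpha,\beta)$. If $\alpha\beta=0$ then the bisector is a line, so $\alpha\beta\neq0$. On a subarc of $Z$, and hence on the complex Zariski closure $W$ of $Z$, the polynomial $P=A(z_1-m_1)-B(z_2-m_2)$ vanishes, where
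\[
A(x)=\pm(x+\alpha)^p\pm(x-\alpha)^p,\qquad B(y)=\pm(y+\beta)^p\pm(y-\beta)^p
\]
for a suitable choice of signs. Thus $W$ is an irreducible curve, and it is not a line. Suppose that infinitely many pairs bisect $Z$. We may assume that they all give the same signs. We first show that $\alpha/\beta$ takes finitely many values. Note that $A$ has either degree $p$ and leading coefficient $\pm2$, or degree $p-1$ and leading coefficient $\pm2p\alpha$, and similarly for $B$.

If $P$ is irreducible then $W$ determines it up to a scalar. If $A$ and $B$ both have degree $p-1$, their leading coefficients determine $\alpha/\beta$. Otherwise one of them has degree $p$, which fixes the scalar. Then $\alpha^2$ can be read from the leading coefficient of $A(z_1-m_1)$ if its degree is $p-1$, and from its three highest coefficients if its degree is $p$. The same applies to $\beta^2$.

Now suppose that $P$ is reducible. If $A$ and $B$ had different degrees, these would be coprime. A weighted leading form of $P$ would then be an irreducible binomial, which is impossible. So the degrees are equal, and the projective curve $P=0$ is non-singular at infinity. Being reducible, it has an affine singular point, so $A$ and $B$ share a critical value. The roots of $A$ are simple, so its critical values have the form $\kappa\alpha^p$ with $\kappa$ in a fixed finite set of non-zero numbers. The same holds for $B$. Again there are finitely many possibilities for $\alpha/\beta$.

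We may therefore assume that $\alpha/\beta$ is the same for all the pairs. The distinct maps $z\mapsto(z-m)/\alpha$ then all send $W$ onto components of one fixed curve. So $W$ is invariant under infinitely many maps of the form $z\mapsto\lambda z+\mu$, where $\lambda\in\C\setminus\{0\}$ and $\mu\in\C^2$. Its stabiliser in this group is algebraic and infinite, and so contains a one-parameter subgroup. The orbits of such a subgroup lie on lines. Hence $W$ is a line, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:contplane}]
Let $\Gamma$ be a motion of a regular cell $Z$. Choose an open set $O\subset\Gamma\times\Gamma$ of compatible pairs on which each coordinate difference has constant sign or vanishes identically. On $O$, compatibility reads $F(c-c')=0$, where
\[
F=\sigma_1z_1^p+\sigma_2z_2^p-\tau_1w_1^p-\tau_2w_2^p
\]
and $\sigma_i,\tau_i\in\{\pm1\}$ are those signs. By analyticity $F(c-c')=0$ on all of $\Gamma\times\Gamma$. Apply Lemma \ref{l:fermat} to an arc with the same affine span as $\Gamma$. It shows that $F$ vanishes on the span $L$ of $\Gamma-\Gamma$, and that $\dim L\in\{1,2\}$.

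Suppose that $\dim L=1$. Then $\Gamma$ lies on a line $s\mapsto(z(s),w(s))$, and $Z$ lies on the line $s\mapsto z(s)$. For $(u,v)\in\Gamma'$, the function $\|z(s)-u\|_p^p-\|w(s)-v\|_p^p$ vanishes on an interval. It is a signed sum of four terms $|\ell_i(s)|^p$ with $\ell_i$ affine. Collecting proportional terms, we can write it as $\sum_im_i|\ell_i(s)|^p$ with the $\ell_i$ non-zero and pairwise non-proportional. The independence of the $\ell_i^p$ gives $m_i=0$, so the function vanishes for all $s$. For $a=z(s)$ we may take $b=w(s)$.

Suppose that $\dim L=2$. The linear forms $z_1,z_2,w_1,w_2$ span the dual of $L$, and the terms of $F|_L=0$ cancel within each proportionality class. So they form two classes, each of size two. If $z_1$ and $z_2$ formed a class, then $\|z-z'\|_p=0$ on $O$, contradicting $\dim\pi(\Gamma)>0$. Hence $(w_1,w_2)$ is a signed permutation of $(z_1,z_2)$ on $L$. Thus $\Gamma$ lies in the graph of an isometry $g$ of $X$, and $Z$ is not contained in a line.

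Let $a\in Z$ and $(u,v)\in\Gamma'$. We show that $(a,g(a))$ is compatible with $(u,v)$. This is clear if $v=g(u)$. Otherwise $(u,g^{-1}(v))$ bisects $Z$. Bisectors in $X$ have empty interior, so $\dim Z=1$. By Lemma \ref{l:bisect} and the regularity of $Z$, this bisector contains $Z$. Hence $\|a-u\|_p=\|g(a)-v\|_p$, as required.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\noindent\textbf{1. The exceptional exponents.} The finite set $E_d$ of Theorem \ref{t:uniform} contains every odd $p$ with $3\leq p<d$, and it is empty for $d=2$. For $d\geq3$ we have not determined whether it contains any odd $p\geq d$. The first undecided space is $\ell_3^3$.\\

\noindent\textbf{2. Explicit bounds.} The proof of Theorem \ref{t:criterion} uses compactness and gives no value for $N_d$. It would be interesting to know whether $N_d$ can be taken to be polynomial in $d$, and to compute $\con(\ell_4^2)$.\\

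\noindent\textbf{3. Weaker regularity.} For odd $p\geq3$ the norm of $\ell_p^{p+1}$ is strictly convex, semi-algebraic and of class $C^{p-1}$ away from the origin. So analyticity in Theorem \ref{t:analytic} cannot be replaced by any finite degree of differentiability. We do not know whether every strictly convex normed plane that is definable in an o-minimal structure has finite congruence order.

\begin{thebibliography}{99}

\bibitem{BC} H.-J. Bandelt and V. Chepoi, Embedding metric spaces in the rectilinear plane: a six-point criterion, \emph{Discrete Comput. Geom.} 15 (1996), 107--117.

\bibitem{blumenthal} L. M. Blumenthal, \emph{Theory and Applications of Distance Geometry}, Clarendon Press, Oxford, 1953.

\bibitem{DHN} S. Dewar, J. Hewetson and A. Nixon, Uniquely realisable graphs in analytic normed planes, \emph{Int. Math. Res. Not. IMRN} (2024).

\bibitem{DN} S. Dewar and A. Nixon, Generalised rigid body motions in non-Euclidean planes with applications to global rigidity, arXiv preprint, August 2021.

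\bibitem{DL} M. Deza and M. Laurent, \emph{Geometry of Cuts and Metrics}, Springer, Berlin, 1997.

\bibitem{vdD} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem{vdDM94} L. van den Dries and C. Miller, On the real exponential field with restricted analytic functions, \emph{Israel J. Math.} 85 (1994), 19--56.

\bibitem{vdDM96} L. van den Dries and C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} 84 (1996), 497--540.

\bibitem{edmonds} J. Edmonds, Embedding into $l_\infty^2$ is easy, embedding into $l_\infty^3$ is NP-complete, \emph{Discrete Comput. Geom.} 39 (2008), 747--765.

\bibitem{garibaldi} J. Garibaldi, \emph{Erd\H{o}s distance problem for convex metrics}, Ph.D. thesis, University of California, Los Angeles, 2004.

\bibitem{kurdyka} K. Kurdyka, Ensembles semi-alg\'ebriques sym\'etriques par arcs, \emph{Math. Ann.} 282 (1988), 445--462.

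\bibitem{LV} Y. I. Lyubich and L. N. Vaserstein, Isometric embeddings between classical Banach spaces, cubature formulas, and spherical designs, \emph{Geom. Dedicata} 47 (1993), 327--362.

\bibitem{MM} S. M. Malitz and J. I. Malitz, A bounded compactness theorem for $L^1$-embeddability of metric spaces in the plane, \emph{Discrete Comput. Geom.} 8 (1992), 373--385.

\bibitem{marker} D. Marker, \emph{Model Theory: An Introduction}, Springer, New York, 2002.

\bibitem{menger} K. Menger, New foundation of Euclidean geometry, \emph{Amer. J. Math.} 53 (1931), 721--745.

\bibitem{moitra} A. Moitra, An almost optimal algorithm for computing nonnegative rank, \emph{SIAM J. Comput.} 45 (2016), 156--173.

\bibitem{pillay} A. Pillay, On groups and fields definable in o-minimal structures, \emph{J. Pure Appl. Algebra} 53 (1988), 239--255.

\end{thebibliography}

\end{document}
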